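\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\prf}{\noindent\textit{Proof: }}
\newcommand{\prfe}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}

\title{Global solutions to the 3D Nordstr\"om-Vlasov system:\\ the sharp regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the Nordstr\"om-Vlasov system has a unique global solution when the initial particle density is locally bounded, with locally bounded momenta, and the data for the scalar field belong to $H^2_\loc\times H^1_\loc$. This holds on Minkowski space and on every other smooth globally hyperbolic four-dimensional background. The exponent $2$ is optimal: on Minkowski space we construct two different solutions with the same bounded, compactly supported density and the same field data, which lie in $H^s\times H^{s-1}$ for all $s<2$.
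\end{abstract}

\section{Introduction}

In the Nordstr\"om-Vlasov system a collisionless gas falls freely in the metric $e^{2\phi}g$, where $g$ is a fixed background and $\phi$ is a scalar wave generated by the gas. We determine how regular the initial field must be for the Cauchy problem to have a unique global solution.

The background is usually Minkowski space. Here $(\mathcal M,g)$ is any smooth globally hyperbolic four-manifold and $\Sigma$ is a smooth spacelike Cauchy hypersurface. By \cite{BS} we may write $\mathcal M=\R\times\Sigma$ and $g=\alpha^2(-dt^2+h_t)$, where the level sets of $t$ are Cauchy and $\Sigma=\{t=0\}$. In canonical coordinates $(x,v)$ on $T^*\Sigma$ the system reads
\begin{gather}
\cL\phi=-\mu,\qquad \cL=-\partial_a\big(\sqrt{|g|}\,g^{ab}\partial_b\big),\qquad \mu=\int wF\,dv,\label{wave}\\
\partial_tF+\nabla_vE\cdot\nabla_xF-\nabla_xE\cdot\nabla_vF=0,\label{vlasov}
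\end{gather}
with
\[
m=\alpha e^{\phi},\qquad E=\sqrt{m^2+|v|_h^2},\qquad w=m^2/E .
\]
The characteristics $\dot X=\nabla_vE$, $\dot V=-\nabla_xE$ are the timelike geodesics of $e^{2\phi}g$. On Minkowski space $\cL=\partial_t^2-\Delta$, and the substitution $f(t,x,p)=e^{4\phi}F(t,x,e^\phi p)$ gives the form of the system used in \cite{C}.

We say that $F$ has \emph{locally bounded momenta} if, over each compact set of the base, it vanishes for large $|v|$. A \emph{solution} is a pair $(F,\phi)$ satisfying (\ref{wave})--(\ref{vlasov}) in the sense of distributions, where $\phi$ is continuous and in $H^1_\loc$, and $F\geqslant0$ is locally bounded with locally bounded momenta. The equations and this class are invariant under changes of space-time coordinates.

On Minkowski space, Calogero and Rein obtained local classical solutions, which persist as long as the momenta are bounded \cite{CR1}, and global weak solutions of finite energy, without uniqueness \cite{CR2}. Calogero \cite{C} proved global existence and uniqueness of classical solutions for
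\[
f_0\in C^1_c,\qquad \phi_0\in C^3_b\cap H^1,\qquad \phi_1\in C^2_b\cap L^2 .
\]
To our knowledge this is the best published large data result; the later papers \cite{FJS,W} concern small smooth data. We prove the following two theorems.

\begin{Theorem}\label{main}
Let $F_0\geqslant0$ be locally bounded on $T^*\Sigma$, with locally bounded momenta, and let $(\phi_0,\phi_1)\in H^2_\loc(\Sigma)\times H^1_\loc(\Sigma)$. There is a solution on all of $\mathcal M$ with $(F,\phi,\partial_t\phi)_{|t=0}=(F_0,\phi_0,\phi_1)$ and
\[
(\phi,\partial_t\phi)\in C(\R;H^2_\loc\times H^1_\loc).
\]
Every solution on a set $[0,T)\times\Sigma$ with these data agrees with it, and two of its characteristics through the same point of phase space coincide. If $F_0$ is locally Lipschitz and $(\phi_0,\phi_1)\in H^3_\loc\times H^2_\loc$, the same holds at all times. Smooth data give a smooth solution.
\end{Theorem}

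\begin{Theorem}\label{sharp}
On Minkowski space there are compactly supported data with $0\leqslant F_0\in L^\infty$ and $(\phi_0,\phi_1)\in H^s\times H^{s-1}$ for all $s<2$ which launch two solutions on $[0,1]\times\R^3$ that differ at arbitrarily small times. For both, $F$ is bounded with compact support and $(\phi,\partial_t\phi)\in C([0,1];H^s\times H^{s-1})$ for all $s<2$.
\end{Theorem}

Theorem \ref{main} and the continuation criterion of \cite{CR1} contain the theorem of \cite{C}. No derivative of the density is needed, and neither is finite mass or energy. The force $\nabla\phi$ may be unbounded; its meaning along a characteristic is given in Section \ref{prelim}. The density in Theorem \ref{sharp} is only bounded, and we do not know whether it can be taken smooth.

The proof of Theorem \ref{main} has two parts. The bound on the momenta follows the scheme of \cite{C}, which combines the energy flux through light cones with a lemma of Pallard \cite{Pa}. We carry it out with the Hadamard parametrix, as was done for the Yang-Mills equations in \cite{CS}. The harder part is uniqueness. Along a characteristic, $\nabla^2\phi$ is not a function, but it is essentially the time derivative of an $L^2$ function. This comes from the non-resonance between waves and massive particles found by Bouchut, Golse and Pallard \cite{BGP}. We absorb the time derivative into the momentum, as one does for Sturm-Liouville operators with distributional potentials \cite{SS}, and conclude with a Lagrangian estimate in the spirit of Loeper \cite{Lo}.

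For Theorem \ref{sharp} we use the ponderomotive force of a rapidly oscillating field \cite[\S30]{LL}. Below $H^2$, a train of free wave pulses can use this force to magnify the displacement of a small cloud of particles by an enormous factor. We arrange infinitely many clouds, each of which magnifies the gravitational signal of the previous one.

We mention some related work. For the relativistic Vlasov-Maxwell system, global regularity for smooth data is the subject of the recent preprint \cite{O}, and the life span of smooth solutions is estimated in terms of weak norms in \cite{CI}. Non-uniqueness results for the Vlasov-Poisson system appear in \cite{I,VP}. None of these is used here.

\section{Preliminaries}\label{prelim}

Near each point, $g$ agrees with a \emph{model metric}, for which $\Sigma=\R^3$, $\frac12\leqslant h\leqslant2$, and $g$ is Minkowskian outside a compact subset of $\R^4$. In this section $g$ is a model metric. We put $\bar g=-dt^2+h$, $\partial=(\partial_t,\nabla)$, $\bu=(u,\partial u)$ and $\bphi=(\phi,\partial\phi)$. Mixed norms refer to a time interval $[0,T]$. The symbol $\delta$ denotes the difference of the quantities with superscripts $1$ and $2$.

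Let $\Gamma(p,q)$ be half the signed squared geodesic distance of $\bar g$. We take $T$ so small that the following holds on all cones of height $2T$. The past light cone $\Lambda_p$ of $p=(t,x)$ is a graph $s=t-r(y)$ with $r\simeq|x-y|$. Its generator is $L=(1,n)$, where $n=-\nabla r$ is a unit vector for $h$. By \cite[Theorem 4.5.1]{Fr}, the solution of $\cL u=S$ with zero data is
\begin{equation}\label{had}
u(p)=\int_{\Lambda_p}\frac{K_0\,S}{|\partial_s\Gamma|}\,dy+\int_{J^-(p)}K_1\,S\,ds\,dy ,
\end{equation}
where $K_0>0$ and $K_1$ are smooth up to the cone, and $|\partial_s\Gamma|\simeq r$. The number $T$ depends only on the model metric. On Minkowski space we take $T=1$. We write $\mathcal IG(p)=\int_{\Lambda_p}|G|\,dy/r$.

The first lemma adapts \cite{Pa} and \cite[Lemma 3]{C}.

\begin{Lemma}\label{pallard}
Let $X$ be a $C^1$ curve with $|\dot X|_h<1$, and let $\lambda=\log\big(2/(1-|\dot X|_h)\big)$. Then
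\begin{align*}
\|\lambda^{-1/2}\,\mathcal IG(t,X(t))\|_{L^2_t}&\leqslant C\|G\|_{L^1L^2},\\
\|\lambda^{-1/2}\,u(t,X(t))\|_{L^2_t}&\leqslant C\big(\|\bu(0)\|_{L^2}+\|\cL u\|_{L^1L^2}\big).
\end{align*}
\end{Lemma}
\prf Fix $s$, and let $\mathcal S_t$ be the section of $\Lambda_{(t,X(t))}$ at time $s$. Parametrize it by the direction $\hat n\in S^2$ of the generator at the vertex, so that $dS\simeq(t-s)^2d\hat n$. Differentiating $\Gamma((t,X(t)),(s,y))=0$ shows that these spheres expand with normal velocity $\simeq1-\dot X\cdot\hat n$. Since $\int d\hat n/(1-\dot X\cdot\hat n)\leqslant C\lambda$,
\[
\int\frac1\lambda\Big(\int_{\mathcal S_t}\frac{|G|\,dS}{t-s}\Big)^2dt\leqslant C\iint_{\mathcal S_t}|G|^2(1-\dot X\cdot\hat n)\,dS\,dt\leqslant C\|G(s)\|_{L^2}^2 .
\]
Minkowski's inequality in $s$ gives the first estimate. For the second, continue $u$ to $[-T,0]$ as a free wave, multiply it by a cutoff in $t$ vanishing near $-T$, and use (\ref{had}).\prfe

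For $\nu>0$ let $\cT_\nu=\{(t,x,\beta):|\beta|_h\leqslant1-\nu\}$. Fix a cutoff $\chi$ equal to $1$ on $\cT_{\nu/3}$ and supported in $\cT_{\nu/4}$. Constants may depend on $\nu$.

By $\Psi^k$ we denote any pseudodifferential operator in $x$ with symbol in $S^k_{1,0}$, depending smoothly on $t$ and possibly on $\beta$. Expanding in Fourier series in $\beta$, we may take suprema over $\beta$ inside all the norms below. Recall \cite{Ta} that $\Psi^0$ is bounded on $H^s$ and $W^{1,6}$, that
\[
\|\Psi^0u\|_\infty\leqslant C(1+\|u\|_\infty)\log(e+\|u\|_{C^1}),
\]
and that $\Psi^{-1}$ maps $L^\infty$ to bounded functions with the concave modulus of continuity $\omega(r)=r\log(e+1/r)$.

Let $\mathsf D$ have symbol $\langle\xi\rangle_h=(1+|\xi|_h^2)^{1/2}$, and put $u_\pm=\partial_tu\pm i\mathsf Du$ and $c=1/(\alpha^2\sqrt{\det h})$. Then
\begin{equation}\label{half}
(\partial_t\mp i\mathsf D)u_\pm=c\,\cL u+\Psi^0\bu,\qquad
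\begin{aligned}\partial u&=\Psi^0(u_+,u_-)+\Psi^{-\infty}u,\\ u&=\Psi^{-1}(u_+,u_-)+\Psi^{-\infty}u.\end{aligned}
\end{equation}
Define, with the natural norms,
\[
\cX_\pm=\{u\in CH^1:(\partial_t\mp i\mathsf D)u\in L^1H^1\},\qquad \cX=\cX_++\cX_-+L^\infty W^{1,6}.
\]
Operators in $\Psi^0$ are bounded on $\cX$. A solution of $(\partial_t\mp i\mathsf D)u=0$ satisfies $\cL u=\Psi^1u$. So Lemma \ref{pallard}, Duhamel's formula and $W^{1,6}\subset L^\infty$ give
\begin{equation}\label{trace}
\|u(t,X(t))\|_{L^2_t}\leqslant C\|u\|_{\cX}\qquad\text{if }(t,X,\dot X)\in\cT_{\nu/2}.
\end{equation}
The mollifications in $x$ of $u\in\cX$ converge in $\cX_\pm$ (Friedrichs' lemma) and uniformly, respectively, on the three summands. Hence they converge in $L^2_t$ along every such curve, and the limit defines $u(t,X(t))$. When $\bphi\in\cX$, a \emph{characteristic} is an absolutely continuous solution of the characteristic system with $\nabla\phi$ understood in this way. Since
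\[
|\dot V|+|\ddot X|+|\dot w|\leqslant C(1+|\partial\phi|)
\]
for bounded $V$ and $\phi$, these three quantities are then bounded in $L^2_t$.

We shall use the theorem of DiPerna and Lions \cite{DL}. A divergence-free field $\mathsf b\in L^1_tW^{1,1}_\loc$ with $\mathsf b/(1+|z|)\in L^1_t(L^1+L^\infty)$ has a measure preserving flow. Bounded solutions of its transport equation are unique, are carried by the flow, and are continuous in $t$ with values in $L^2_\loc$. This applies to (\ref{vlasov}) if $\phi$ is bounded and $\phi\in L^\infty(H^1\cap W^{2,1}_\loc)$. If moreover $\bphi\in\cX$, almost all trajectories are characteristics in the above sense.

Let $S_\beta=\partial_t+\beta\cdot\nabla$. The next two lemmas are versions of the non-resonance principle of \cite{BGP}.

\begin{Lemma}\label{division}
For every $u$ we have $\chi\,\partial u=S_\beta A+B$ and $\chi u=S_\beta A'+B'$, where
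\[
A=\Psi^{-1}\bu,\quad B=\Psi^{-1}(\bu,\cL u),\quad A'=\Psi^{-2}\bu,\quad B'=\Psi^{-2}(\bu,\cL u).
\]
\end{Lemma}
\prf The operator $S_\beta-(\partial_t\mp i\mathsf D)=\beta\cdot\nabla\pm i\mathsf D$ is elliptic on the support of $\chi$. Let $\mathsf Q_\pm\in\Psi^{-1}$ have symbol $\chi/\big(i(\beta\cdot\xi\pm\langle\xi\rangle_h)\big)$. Its product with that operator, in either order, is $\chi+\Psi^{-1}$. For $R\in\Psi^k$ independent of $\beta$, the first identity in (\ref{half}) therefore gives
\[
\chi Ru_\pm=S_\beta\mathsf Q_\pm Ru_\pm+\Psi^{k-1}(\bu,\cL u).
\]
Insert this into the other two identities.\prfe

For a signed measure $G(t,x,d\beta)$ supported in $\cT_\nu$ and a smooth function $\theta(\beta)$, put
\[
\mu[\theta]=\int\theta\,G(d\beta),\qquad \mu'[\theta]=\partial_t\mu[\theta]+\nabla\cdot\mu[\beta\theta].
\]

\begin{Lemma}\label{smoothing}
Let $k\geqslant0$, $\cL u=-\mu[1]+S$, and suppose that
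\[
\|\mu[\theta]\|_{L^\infty H^k}+\|\mu'[\theta]\|_{L^1H^k}\leqslant M\|\theta\|_{C^{k+1}}\quad\text{for all }\theta.
\]
Then
\[
\|\bu\|_{L^\infty H^{k+1}}\leqslant C\big(M+\|\bu(0)\|_{H^{k+1}}+\|S\|_{L^1H^{k+1}}\big),
\]
and $\bu\in CH^{k+1}$ if $\mu[\theta]\in CH^k$. If $\mu[\theta]$ obeys the same bound in $L^\infty W^{k,6}$, then $\|\nabla^k\bu\|_\cX$ obeys the same bound as $\|\bu\|_{L^\infty H^{k+1}}$.
\end{Lemma}
\prf Let $r_\pm=\int\mathsf Q_\pm G\,d\beta$. Expanding in $\beta$ writes $r_\pm$ as a rapidly convergent sum of terms $\Psi^{-1}\mu[e^{il\cdot\beta}]$, $l\in\mathbb Z^3$. So $r_\pm$ is bounded in $L^\infty H^{k+1}$, and in $L^\infty W^{k+1,6}$ under the last hypothesis. Moreover
\[
(\partial_t\mp i\mathsf D)r_\pm=-\mu[1]+\int\big(\mathsf Q_\pm S_\beta G+\Psi^{-1}G\big)\,d\beta ,
\]
and the integral is bounded by $CM$ in $L^1H^{k+1}$. By (\ref{half}), the functions $\tilde u_\pm=u_\pm-c\,r_\pm$ solve
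\[
(\partial_t\mp i\mathsf D)\tilde u_\pm=\Psi^0(\tilde u_+,\tilde u_-)+\text{a term bounded in }L^1H^{k+1}.
\]
Here $\Psi^{-\infty}u$ is controlled by the usual energy estimate. The $H^{k+1}$ energy estimate for this system bounds $\tilde u_\pm$ in $CH^{k+1}$ and $\nabla^k\tilde u_\pm$ in $\cX_\pm$. Now use (\ref{half}) again.\prfe

For a solution of (\ref{vlasov}) we apply the lemma with $\mu[\theta]=\int w\,\theta(\nabla_vE)F\,dv$. Then
\begin{equation}\label{muprime}
\mu'[\theta]=\int(c_0+c_1\cdot\partial\phi)\,F\,dv ,
\end{equation}
where $c_0,c_1$ are smooth in $(t,x,v,\phi)$ and linear in $(\theta,\nabla\theta)$. This holds for all solutions in our class, because test functions in $H^1$ are admissible in (\ref{vlasov}).

The last two lemmas estimate the difference of two fields by that of the particle paths, and conversely.

\begin{Lemma}\label{fielddiff}
Let $\pi$ be a finite measure on pairs of weighted paths $(X^\iota,w^\iota)$, $\iota=1,2$. Suppose that $X^1(0)=X^2(0)$, that $(s,X^\iota,\dot X^1)\in\cT_{\nu/2}$, and that
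\[
1+\|w^1\|_\infty+\|\dot w^1\|_{L^2}+\|\ddot X^1\|_{L^2}\leqslant M .
\]
Suppose also that the image of $\pi$ under each $X^\iota(s)$ has density at most $\varrho$. Let $\mu^\iota(s)$ be the image of $w^\iota(s)\pi$ under $X^\iota(s)$, and let $\cL u=\delta\mu$ with zero data. Then
\[
\|\bu(t)\|_{L^2}^2\leqslant CM^4\varrho\int\!\!\int_0^t\big(|\delta\dot X|^2+|\delta w|^2\big)\,ds\,d\pi .
\]
\end{Lemma}
\prf By Green's formula it suffices to estimate
\[
\int\!\!\int_0^t\big(\delta w\,\zeta(s,X^2)+w^1[\zeta]\big)\,ds\,d\pi
\]
for smooth solutions of $\cL\zeta=0$ with $\|(\zeta,\partial_t\zeta)(t)\|_{L^2\times H^{-1}}\leqslant1$. Here $[\,\cdot\,]$ is the value at $(s,X^1,\dot X^1)$ minus the value at $(s,X^2,\dot X^1)$. Lemma \ref{division} gives $\chi\zeta=S_\beta A'+B'$ with $A',B'$ bounded in $L^\infty H^1$. Thus
\[
[\zeta]=\frac d{ds}[A']-[\nabla_\beta A']\cdot\ddot X^1+[B']-\delta\dot X\cdot\nabla A'(s,X^2,\dot X^1).
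\]
Let $\mathcal N(s,\cdot)$ be the maximal function of $|\zeta|+\sup_\beta|\nabla(A',\nabla_\beta A',B')|$, and put $\mathcal N_*=\mathcal N(s,X^1)+\mathcal N(s,X^2)$. Then $\int\mathcal N_*^2\,d\pi\leqslant C\varrho$ for each $s$. The three brackets on the right are bounded by $C|\delta X|\,\mathcal N_*$. After integrating the first term by parts, the inner integral is at most
\[
CM^2\sup_{s\leqslant t}|\delta X|\,\big(\mathcal N_*(t)+\|\mathcal N_*\|_{L^2(0,t)}\big)+CM\|(\delta\dot X,\delta w)\|_{L^2(0,t)}\|\mathcal N_*\|_{L^2(0,t)} .
\]
Since $\sup|\delta X|\leqslant C\|\delta\dot X\|_{L^2(0,t)}$, the Cauchy-Schwarz inequality in $\pi$ finishes the proof.\prfe

\begin{Lemma}\label{chardiff}
Let $\bphi^1,\bphi^2\in\cX\cap L^\infty H^1$ and $\cL\phi^1\in L^\infty+\cX$. Let $(X^\iota,V^\iota)$ be characteristics of $\phi^\iota$ with the same initial point and with bounded momenta. Put $\varepsilon(t)=|(\delta\phi,\nabla\delta\phi)(t,X^2(t))|$. On a short time interval there is a bounded function
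\[
\Delta(t)\geqslant\int_0^t\big(|\delta\dot X|^2+|\delta V|^2+|\delta w|^2\big)\,ds
\quad\text{such that}\quad
\Delta(t)\leqslant C\int_0^t\big(\omega(\Delta)+\varepsilon^2\big)\,ds .
\]
The interval and $C$ depend only on the stated norms and bounds. In particular, characteristics of $\phi^1$ are determined by their initial point.
\end{Lemma}
\prf We write $b$ for any function $\geqslant1$ which is bounded in $L^2_t$. For short times the curves $X_\vartheta=X^2+\vartheta\,\delta X$, $0\leqslant\vartheta\leqslant1$, stay in $\cT_{\nu/2}$. By (\ref{trace}),
\[
|\phi^1(t,X^1)-\phi^2(t,X^2)|\leqslant b|\delta X|+\varepsilon .
\]
The momentum equation is $\dot V=\mathsf c-w\nabla\phi$, and $\dot X$, $w$, $\mathsf c$ are smooth functions of $(t,X,V,\phi)$. Hence
\begin{equation}\label{lip}
|\delta\dot X|+|\delta w|+|\delta\mathsf c|\leqslant C\big(b|\delta X|+|\delta V|+\varepsilon\big).
\end{equation}
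By Lemma \ref{division}, $\chi\nabla\phi^1=S_\beta A+B_1+B_2$, where $\nabla A$, $\nabla B_2$ and their $\beta$-derivatives lie in $\cX$, and $B_1\in\Psi^{-1}L^\infty$. Set
\[
\mathsf M=\int_0^1\nabla A(t,X_\vartheta,\dot X_\vartheta)\,d\vartheta,\qquad |\mathsf M|\leqslant b .
\]
Along $X_\vartheta$ we have $S_\beta\nabla A=\frac d{dt}\nabla A-\nabla_\beta\nabla A\cdot\ddot X_\vartheta$. The last term is bounded in $L^1_t$, being a product of two $L^2_t$ functions. Also
\[
\delta X\cdot\nabla B_1=\frac d{d\vartheta}B_1-\delta\dot X\cdot\nabla_\beta B_1 .
\]
Integrating in $\vartheta$ gives
\[
\nabla\phi^1(t,X^1)-\nabla\phi^1(t,X^2)=\dot{\mathsf M}\,\delta X+O\big(b^2|\delta X|+\omega(|\delta X|)+|\delta\dot X|\big).
\]
The term $\dot{\mathsf M}\,\delta X$ cancels in the equation for $Y=\delta V+w^1\mathsf M\,\delta X$. Using (\ref{lip}) and $|\delta V|\leqslant|Y|+Cb|\delta X|$, we find
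\begin{equation}\label{Y}
|\delta\dot X|+|\dot Y|\leqslant C\big(b^2|\delta X|+b|Y|+b\varepsilon+\omega(|\delta X|)\big).
\end{equation}
So $y=|\delta X|^2+|Y|^2$ satisfies $\dot y\leqslant C(b^2y+\omega(y)+\varepsilon^2)$ and $y(0)=0$. As $b^2$ is integrable,
\[
y(t)\leqslant C\int_0^t\big(\omega(y)+\varepsilon^2\big)\,ds .
\]

To justify this computation, mollify the identity for $\chi\nabla\phi^1$ in $x$. This commutes with $S_\beta$ and preserves all the bounds. It adds to (\ref{Y}) an error that tends to zero in $L^2_t$, and the mollified $Y$ converges in $L^2_t$. So the integral inequality holds for almost every $t$.

Let $\Delta(t)$ be the essential supremum of $y$ on $[0,t]$ plus the integral in the statement. By (\ref{lip}) that integral is at most $C\int_0^t(b^2y+\varepsilon^2)\,ds$, which proves the estimate. The last assertion follows from Osgood's lemma.\prfe

\section{Proof of Theorem \ref{main}}

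In the first two propositions $g$ is a model metric and the data have compact support. For smooth data, the standard energy method in $(F,\bphi)\in H^k\times H^k$, $k\geqslant5$, gives a smooth local solution. It continues as long as the support of $F$, $\|F\|_{W^{1,\infty}}$ and $\|\bphi\|_{W^{1,\infty}}$ stay bounded. Let $[0,T')\subset[0,T]$ be an interval of existence, and let
\[
\cP(t)=3+\sup\{E(s,x,v):s\leqslant t,\ F(s,x,v)\neq0\}.
\]

\begin{Proposition}\label{momentum}
On $[0,T')$, the quantities $\cP$, $\|\bphi\|_{L^\infty H^1}$ and $\|\bphi\|_\cX$ are bounded in terms of $\|F_0\|_\infty$, the support of $F_0$ and $\|(\phi_0,\phi_1)\|_{H^2\times H^1}$.
\end{Proposition}
\prf The energy density and momentum density
\[
\mathcal E=\int EF\,dv+\frac{(\partial_t\phi)^2+|\nabla\phi|_h^2}{2c},\qquad
\mathfrak p=\int vF\,dv-\frac{\partial_t\phi\,\nabla\phi}{c}
\]
satisfy $|\partial_t\mathcal E+\partial_i(h^{ij}\mathfrak p_j)|\leqslant C\mathcal E$. Integrating over slabs and over solid cones gives
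\begin{equation}\label{energy}
\|\mu(t)\|_{L^1}+\|\bphi(t)\|_{L^2}+\|\nabla_\Lambda\phi\|_{L^2(\Lambda_p)}\leqslant C,\qquad\nabla_\Lambda\phi=\nabla\phi+n\,\partial_t\phi .
\end{equation}
Write $\phi=\phi_{\rm hom}+\psi$, where $\psi$ has zero data and $\cL\phi_{\rm hom}=0$. Then $|\phi_{\rm hom}|\leqslant C$. In (\ref{had}) for $\psi$, the first term is nonpositive and the second is bounded by (\ref{energy}). Hence $m\leqslant C$ and $\mu\leqslant C\cP^2$.

Parametrize characteristics by $d\tau=dt/E$. Their velocity $\mathsf p=(E,v)$ satisfies $\bar g(\mathsf p,\mathsf p)=-m^2$, and their covariant acceleration for $\bar g$ is $-m\,\mathrm{grad}\,m$. By (\ref{had}),
\begin{equation}\label{LW}
\psi(p)=-\int\frac{m^2K_0}{\rho}\,F_0(z)\,dz-\int_{J^-(p)}K_1\mu ,\qquad\rho=\frac{d}{d\tau}\Gamma(p,\cdot).
\end{equation}
The first integrand is evaluated where the characteristic issuing from $z$ crosses $\Lambda_p$. At that point put $\kappa=E-v\cdot n$. Then
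\[
\rho\simeq r\kappa,\qquad m^2+|v-En|_h^2=2E\kappa,\qquad F_0\,dz=\frac\kappa E\,F\,dy\,dv .
\]
The tensor $\mathrm{Hess}\,\Gamma-\bar g$ is bounded. It annihilates $L$, as one sees by differentiating $\bar g(\mathrm{grad}\,\Gamma,\mathrm{grad}\,\Gamma)=2\Gamma$. Its value on $(\mathsf p,\mathsf p)$ is therefore $O(|v-En|^2)=O(E\kappa)$. Since $L\phi=n\cdot\nabla_\Lambda\phi$ and $\mathsf p\phi=\kappa\,\partial_t\phi+v\cdot\nabla_\Lambda\phi$, we obtain
\[
\Big|\frac{d\rho}{d\tau}\Big|\leqslant CE\kappa\,(1+r|\nabla_\Lambda\phi|),\qquad
\Big|\frac{d(m^2K_0)}{d\tau}\Big|\leqslant Cm^2\big(E+E|\nabla_\Lambda\phi|+\kappa|\partial_t\phi|\big).
\]

Now differentiate (\ref{LW}) with respect to the time $t$ of $p$. The crossing parameter has derivative $-\partial_t\Gamma/\rho=O(1/\kappa)$. At fixed $\tau$ we have $|\partial_t\rho|\leqslant CE$. Consequently
\[
\Big|\partial_t\frac{m^2K_0}\rho\Big|\leqslant Cm^2\Big(\frac{E\,(1+r|\nabla_\Lambda\phi|)}{r^2\kappa^2}+\frac{|\partial_t\phi|}{r\kappa}\Big).
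\]
The boundary term, which comes from characteristics starting on $\Lambda_p$, is bounded in terms of the data. The last term of (\ref{LW}) contributes $O(\cP^2)$. Polar coordinates and $m\leqslant C$ give
\[
\int_{E\leqslant\cP}\frac{m^2}{\kappa}\,dv\leqslant Cm^2\cP^2\log(2\cP/m)\leqslant C\cP^2\log\cP .
\]
With (\ref{energy}) and the Cauchy-Schwarz inequality on $\Lambda_p$, this yields
\[
|\partial_t\psi|\leqslant C\cP^2\log\cP+C\cP^2\,\mathcal I(\partial_t\phi).
\]

Along a characteristic in the support of $F$ we have $|\frac d{dt}E^2|\leqslant CE^2+2m^2|\partial_t\phi|$. Also $\lambda\leqslant\log(4E^2/m^2)$, so $m^2\lambda^{1/2}\leqslant C(\log\cP)^{1/2}$. Apply Lemma \ref{pallard} to $\mathcal I(\partial_t\phi)$ and to $\partial_t\phi_{\rm hom}$, for which $\cL\,\partial_t\phi_{\rm hom}$ is bounded in $L^\infty L^2$. We get $\cP^2\leqslant y_1+y_2^{1/2}$, where
\[
y_1=C+C\int_0^t\cP^2\log\cP\,ds,\qquad y_2=C\int_0^t\cP^4\log\cP\,ds .
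\]
The function $y=y_1^2+y_2$ satisfies $\dot y\leqslant Cy\log y$, so $\cP\leqslant C$.

It follows that $\mu\leqslant C$, and then $|\phi|\leqslant C$ by (\ref{had}). Thus $m$ is bounded below, and the particle velocities lie in a fixed $\cT_\nu$. Lemma \ref{smoothing} with $k=0$, together with (\ref{muprime}) and (\ref{energy}), gives the remaining bounds.\prfe

\begin{Proposition}\label{local}
For compactly supported data as in Theorem \ref{main} there is a solution on $[0,T]$ with $\bphi\in CH^1\cap\cX$. It has the additional regularity stated in the theorem.
\end{Proposition}
\prf First let the data be smooth. Constants may now also depend on $\|F_0\|_{W^{1,\infty}}$ and $\|(\phi_0,\phi_1)\|_{H^3\times H^2}$. Put $D(t)=3+\sup_{s\leqslant t}\|\nabla_{x,v}F(s)\|_\infty$. Lemma \ref{smoothing} with $k=1$ gives $\|\bphi(t)\|_{H^2}\leqslant CD(t)$. With $A$ and $B_1=\Psi^{-1}\mu$ as in the proof of Lemma \ref{chardiff}, we have
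\[
\|\nabla A\|_\infty\leqslant C\|\bphi\|_{H^1}^{1/2}\|\bphi\|_{H^2}^{1/2}\leqslant CD^{1/2},\qquad\|\nabla B_1\|_\infty\leqslant C\log D .
\]
Apply the computation leading to (\ref{Y}) to a solution $(\delta X,\delta V)$ of the linearized characteristic system. Then $\varepsilon=0$, $\mathsf M=\nabla A$, and $\omega(|\delta X|)$ is replaced by $\|\nabla B_1\|_\infty|\delta X|$. This bounds the differential of the flow on the support of $F$. It also bounds the inverse differential, since the flow is symplectic. Hence
\[
D(t)\leqslant CD(t)^{1/2}\exp\Big(C\int_0^t\log D\,ds\Big).
\]
Taking logarithms and using Gr\"onwall's lemma, we get $D\leqslant C$.

Lemma \ref{smoothing} now bounds $\bphi$ in $L^\infty H^2$ and $\nabla\bphi$ in $\cX$. By (\ref{trace}), $\int|\nabla^2\phi|\,dt\leqslant C$ on each characteristic in the support of $F$. There
\[
\Big|\frac d{dt}\nabla^2_{x,v}F\Big|\leqslant C(1+|\nabla^2\phi|)\big(1+|\nabla^2_{x,v}F|\big)+C|\nabla^3\phi| .
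\]
Integrate along characteristics and take the $L^2$ norm. As the flow preserves measure, $F$ is bounded in $H^2$. Lemma \ref{smoothing} with $k=2$ then bounds $\bphi$ in $H^3\subset W^{1,\infty}$. So the smooth solution exists on $[0,T]$.

For general data, mollify. By Proposition \ref{momentum} and the field equation, along a subsequence $\phi_n$ converges uniformly, $\partial\phi_n$ converges in $CL^2$, and $F_n$ converges weak-$*$ in $L^\infty$. The limit is a solution. It inherits the bound on $D$ and on $\|\bphi\|_{H^2}$ when the data have the corresponding regularity. We have $F\in CL^2$ by \cite{DL}, so $\bphi\in CH^1\cap\cX$ by Lemma \ref{smoothing}.\prfe

We return to a general background. A \emph{past set} is a relatively open set $\Omega\subset\{t\geqslant t_0\}$ that contains $J^-(p)\cap\{t\geqslant t_0\}$ for each $p\in\Omega$.

\begin{Proposition}\label{unique}
Two solutions on a past set with the same data at $t_0$, of the class in Theorem \ref{main}, coincide if $\phi^1\in H^2_\loc$.
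\end{Proposition}
\prf Let $\mathcal Z$ be the projection to $\Omega$ of the support of the difference, and suppose it is not empty. We first find a point where a spacelike surface touches $\mathcal Z$ from the past, by the argument of \cite{Sb}.

Choose $p'\in\Omega$ in the chronological future of a point of $\mathcal Z$. The Lorentzian distance $d(\cdot,p')$ attains a positive maximum on the compact set $\mathcal Z\cap J^-(p')$ at some point $q$. Take $q'$ close to $q$ on a maximizing geodesic from $q$ to $p'$. Near $q$, the function $d(\cdot,q')$ is smooth with timelike gradient. By the reverse triangle inequality it is at most $d(q,q')$ on $\mathcal Z$. Bending its level set towards the past, we obtain a spacelike surface through $q$ which locally has $\mathcal Z\setminus\{q\}$ strictly in its future.

If $t(q)=t_0$, continue both solutions into the past near $q$ by one and the same solution from Proposition \ref{local}. Now use Gaussian coordinates for the surface, centred at $q$, and extend the metric to a model metric. In these coordinates
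\[
\mathcal Z\cap\{t\leqslant\epsilon\}\subset\{t\geqslant0,\ |x|\leqslant r_\epsilon\}\quad\text{near }q,\qquad r_\epsilon\to0\text{ as }\epsilon\to0 .
\]

Let $\eta$ be a space-time cutoff equal to $1$ near $q$. Since $[\cL,\eta]\phi^1\in L^2H^1$, Lemma \ref{smoothing}, started before the support of $\eta$, shows that $\eta\phi^1$ and its gradient lie in $\cX\cap L^\infty H^1$. Using this for a larger cutoff gives $\cL(\eta\phi^1)\in L^\infty+\cX$. For $t\leqslant\epsilon$, the difference $\delta\phi$ has compact support and zero data, so Lemma \ref{smoothing} gives $\delta\bphi\in\cX\cap L^\infty H^1$. Thus Lemma \ref{chardiff} applies to $\eta\phi^1$ and $\eta\phi^1-\delta\phi$, which equal $\phi^1$ and $\phi^2$ near $q$.

By \cite{DL} and finite speed of propagation, near $q$ the densities are carried by the flows of these two fields. Let $\pi$ be the distribution of the pair of characteristics whose common initial point is distributed by $F(0)\,dx\,dv$, restricted to a small fixed ball $|x|\leqslant r_0$. For small $\epsilon$, characteristics starting outside this ball do not reach $|x|\leqslant r_\epsilon$. Characteristics that avoid $|x|\leqslant r_\epsilon$ are the same for both fields. Hence $\delta\mu$ is the source generated by $\pi$, and Lemma \ref{fielddiff} gives
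\[
\int\varepsilon(t)^2\,d\pi\leqslant C\|\delta\phi(t)\|_{H^1}^2\leqslant C\int\Delta(t)\,d\pi .
\]
By Lemma \ref{chardiff} and Jensen's inequality, $\bar\Delta=\int\Delta\,d\pi$ satisfies $\bar\Delta(t)\leqslant C\int_0^t\omega(\bar\Delta)\,ds$. So $\bar\Delta=0$, and the solutions agree near $q$. This contradicts $q\in\mathcal Z$.\prfe

It remains to glue local solutions. Fix $p$ with $t(p)>0$. The set $J^-(p)\cap\{t\geqslant0\}$ is compact. Hence there is $T>0$ such that, for each $q$ in it, $J^-(q)\cap\{t\geqslant t(q)-T\}$ lies in a chart where $g$ equals one of finitely many model metrics, and Proposition \ref{local} holds for these with time $T$.

Suppose that a solution with the regularity of Theorem \ref{main} is known on $I^-(p)\cap\{0\leqslant t\leqslant t_0\}$. For $q\in I^-(p)$ with $t_0<t(q)\leqslant t_0+T$, cut off the data at time $t_0$ outside a neighbourhood of the compact set $J^-(q)\cap\{t=t_0\}$. Proposition \ref{local} gives a solution on $I^-(q)\cap\{t\geqslant t_0\}$. By Proposition \ref{unique} these solutions agree on overlaps, so they extend the given one to time $t_0+T/2$.

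After finitely many steps we have a solution on $I^-(p)\cap\{t\geqslant0\}$. Again by Proposition \ref{unique}, the solutions for different $p$ agree. Negative times are treated in the same way. The uniqueness of characteristics is Lemma \ref{chardiff}. This proves Theorem \ref{main}.

\section{Proof of Theorem \ref{sharp}}

Now $g$ is the Minkowski metric and $0\leqslant t\leqslant1$. There is one cloud of particles for each $j\geqslant j_0$, where $j_0$ is large. Cloud $j$ starts near $x_j$. It receives a signal from cloud $j+1$ and magnifies it during $[t_j,2t_j]$. The parameters are
\begin{gather*}
t_j=\exp(-j^2),\qquad a_j=\exp(-j^3),\qquad\epsilon_j=\exp(-j^5),\qquad\sigma_j=j^{-25},\\
x_j=10t_{j+1}e_3,\qquad d_j=|x_j-x_{j+1}|,\qquad\tau_j=j^{-6}t_j,\qquad\ell_j=a_j^2\tau_j,\\
u_j=\sigma_j^2a_j^2,\qquad\varsigma_j=\frac{\epsilon_{j+1}u_{j+1}t_j^2}{4\pi d_j^3}.
\end{gather*}
Here $\epsilon_j$ bounds the mass of the cloud. The velocity differences between the two solutions will have size $\varsigma_j$ before the magnification and $u_j$ after it. Define the integer $N_j=O(j^5)$ by
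\begin{equation}\label{N}
2u_j\leqslant2^{N_j}j^6\varsigma_j/18<4u_j .
\end{equation}

We often omit the index $j$. We write $Y\lessapprox Z$ for $Y\leqslant j^CZ$, and $O(a^\infty)$ for a quantity smaller than every power of $a_j$ as $j\to\infty$. Note that
\[
t_j=a^{o(1)},\qquad a_{j+1}=a^{1+o(1)},\qquad d/t_j\leqslant e^{-j},\qquad\epsilon_{j+1}/\epsilon_j=O(a^\infty).
\]
Near $x_j$ we use the variables $Q=(X-x_j)/\ell$ and $P=V/a^2$. Put $L_0=j^6\sigma^{-4}$ and $L=10j^6L_0$. The cloud starts in
\[
B_j=\{|Q|,|P|\leqslant L_0\},
\]
whose measure in $(x,v)$ exceeds $2a^{13}$.

\subsection*{The free field}

\begin{Lemma}\label{pulse}
There are $R\lessapprox1$, with $R\geqslant100L$, and a free wave $\cW(T,Q)$, supported in $\big||T|-|Q|\big|\leqslant2R$, whose derivatives of each fixed order are $\lessapprox(1+|Q|)^{-1}$, with the following property. In the field $a\,\partial_T\cW$, where $T$ is time in units of $\ell$, the passage from $T=-3R$ to $T=3R$ is the map
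\[
(Q,P)\mapsto(Q,P-\nabla U(Q))+O(j^Ca)\quad\text{in }C^1\big(\{|Q|\leqslant L-1,\ |P|\leqslant3L_0\}\big).
\]
Here $|\nabla U|\leqslant C\sigma^{-3}$, and
\[
-\nabla^2U=\tfrac12\,e_1\otimes e_1+O(j^{-8})\qquad\text{if }\operatorname{dist}(Q_1,\mathbb Z)\geqslant2\sigma .
\]
\end{Lemma}
\prf Let $\chi_\sigma\in C_c^\infty(0,1)$ be a standard cutoff equal to $1$ on $[\sigma,1-\sigma]$, and put
\[
\mathsf h(s)=\sum_{|l|\leqslant2L}\chi_\sigma(s-l)\,(s-l)^4/72 .
\]
Let $\mathsf k$ be a standard mollifier supported in $[-\sigma,\sigma]$, and let $n_\pm=(\mp\frac12,\frac{\sqrt3}2,0)$. The data of $\cW$ at $T=0$ are those of
\[
\mathsf h(T-n_+\cdot Q)+\mathsf k(T-n_-\cdot Q),
\]
multiplied by a cutoff at scale $R$ which equals $1$ for $|Q|\leqslant R$ and $0$ for $|Q|\geqslant2R$. Kirchhoff's formula gives the support and the decay.

With $W=\partial_T\cW$, the characteristic system is $Q'=V/E$, $V'=-aw\nabla W$. Its Jacobian has the block form $\left(\begin{smallmatrix}0&O(1)\\0&0\end{smallmatrix}\right)+O(j^Ca)$. So for $|T|\leqslant3R$ the flow and its inverse have derivatives $\lessapprox1$ in $(Q,V,a)$. We may therefore expand in $a$, starting from $(Q,a^2P)$. Since $w=1+aW+O(j^Ca^2)$, the coefficients of $a$ and $a^2$ satisfy
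\[
V^{(1)}=-\nabla\cW,\qquad (Q^{(1)})'=V^{(1)},\qquad (V^{(2)})'=-W\nabla W-\nabla^2W\,Q^{(1)},
\]
with $\cW$ evaluated at the initial $Q$. At $T=3R$ we have $V^{(1)}=0$. An integration by parts in $T$ gives $V^{(2)}=P-\nabla U$ there, with
\[
U(Q)=\frac12\int\big(|\partial_T\cW|^2+|\nabla\cW|^2\big)\,dT .
\]

Let $|Q|\leqslant L$. For $|T|\leqslant R/2$, $\cW$ is the sum of the two plane waves. As $n_+\cdot n_-=\frac12$ and $n_--n_+=e_1$, these times contribute to $U$ a constant plus
\[
\frac32\int\mathsf h'(s+Q_1)\,\mathsf k'(s)\,ds=-\frac32\int\mathsf h''(s+Q_1)\,\mathsf k(s)\,ds .
\]
This function has the required properties, because $|\mathsf h'''|\leqslant C\sigma^{-3}$ and $\mathsf h''''=\frac13$ away from the integers.

For $R/2\leqslant|T|\leqslant3R$, write the spherical means in Kirchhoff's formula in cylindrical coordinates about $n_+$. The first wave becomes
\[
\partial_T\int\mathsf h(-n_+\cdot Q-s)\,\gamma\,ds+\int\mathsf h'(-n_+\cdot Q-s)\,\gamma\,ds ,
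\]
where $\gamma(T,s,Q)$ is a multiple of the mean of the cutoff over a circle. All derivatives of $\gamma$ are $O(1/R)$ for $|s|\leqslant4L$. Integrate the second term by parts, and treat $\mathsf k$ in the same way. We find that $\cW$ and its derivatives up to order three are at most $j^{C}/R$, with $C$ independent of $R$. These times thus contribute $O(j^{C}/R)$ to $U$ in $C^2$. Take for $R$ a large power of $j$.\prfe

Let $s_k=t_j+k\tau$, and define
\[
\Phi_j=a\sum_{0\leqslant k<N}(\partial_T\cW)\Big(\frac{t-s_k}\ell-3R,\frac{x-x_j}\ell\Big),\qquad\Phi=\sum_j\Phi_j .
\]
In the region $|Q|\leqslant L$, the $k$th pulse acts only during $[s_k,s_k+6R\ell]$. For $1\leqslant s<2$,
\[
\|(\Phi_j,\partial_t\Phi_j)(t)\|_{H^s\times H^{s-1}}\lessapprox a\ell^{3/2-s}=\tau^{-1/2}\ell^{2-s},\qquad\|\nabla^2\Phi_j(t)\|_{L^1}\lessapprox a .
\]
Both bounds are summable in $j$. The field data in Theorem \ref{sharp} will be those of $\Phi$.

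A curve of speed at most $\frac12$ spends a time $\lessapprox\ell$ in the support of $\Phi_j$. If it crosses that support at distance at least $\rho\geqslant0$ from $x_j$, then along the curve
\begin{equation}\label{cross}
\ell\sup|\partial^k\Phi_j|+\int|\partial^k\Phi_j|\,dt\lessapprox\frac{a\,\ell^{2-k}}{\ell+\rho}.
\end{equation}

\subsection*{Admissible measures}

We obtain both solutions at once, as a fixed point. For a path $(X,V,w)$ put
\[
q_0=|\dot X|+|w-1|,\qquad q_1=|\ddot X|+|\dot w| ,
\]
and let $\theta(t)=\varsigma\,2^{(t-t_j)_+/\tau}$. Let $A$ be an exponent to be fixed below. Denote by $\mathcal A_j$ the set of pairs of paths with the same initial value of $(X,\dot X,V,w)$ such that each path satisfies
\begin{itemize}
\item[(a)] $(X,V)(0)\in B_j$;\quad $|\dot X|,|V|,|w-1|\leqslant\frac12$;\quad $\|(\ddot X,\dot V,\dot w)\|_{L^2(0,1)}\leqslant a^{-1}$;
\item[(b)] $q_0(0)+q_0(2t_j)+t_j^{-1}\int_0^{2t_j}q_0\leqslant j^Aa^2$,\quad $\int_0^{2t_j}q_1\leqslant j^Aa$,\quad $\int_{2t_j}^{2t_{j-1}}q_1\leqslant a^{5/2}$;
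\end{itemize}
and the difference satisfies
\begin{itemize}
\item[(c)] $\|(\delta\dot X,\delta w)\|_{L^2(0,t)}\leqslant a^{-4}\theta(t)$ for $t\leqslant s_N$.
\end{itemize}
This set is compact for uniform convergence of $(X,\dot X,V,w)$.

Let $\mathcal K_j$ consist of the positive measures $\pi_j$ on $\mathcal A_j$ of mass at most $\epsilon_j$ with two further properties. First, the image of $\pi_j$ under each $(X^\iota,V^\iota)(t)$ has density at most $\epsilon_ja^{-13}$. Second, $D_j=\int\delta\dot X(2t_j)\,d\pi_j$ satisfies
\begin{equation}\label{dipole}
D_j\cdot e_1=\epsilon_ju_j,\qquad|D_j|\leqslant2\epsilon_ju_j .
\end{equation}
The set $\mathcal K_j$ is convex and weakly compact. It is not empty. Indeed, distribute the mass $\epsilon_j$ uniformly on $B_j$, keep $V^\iota$ constant and $w^\iota=1$, let $\dot X^2=V^2$, and let $\delta\dot X$ grow linearly from $0$ to $u_je_1$ during $[s_N,2t_j]$ and stay constant afterwards.

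Fix $\pi\in\mathcal K=\prod_j\mathcal K_j$. Let $\mu_j^\iota(t)$ be the image of $w^\iota(t)\pi_j$ under $X^\iota(t)$. Let $\cL\psi_j^\iota=-\mu^\iota_j$ with zero data, and put
\[
\phi^\iota=\Phi+\sum_j\psi_j^\iota .
\]
We apply Lemma \ref{smoothing} with the moments obtained by inserting a function of $\dot X^\iota$ into the weight. The corresponding $\mu'$ is the image of $\pi_j$ weighted by the time derivative of that weight, which is controlled by (a). Together with Lemma \ref{fielddiff} and (c), this gives
\begin{equation}\label{small}
\|(\psi_j^\iota,\partial\psi^\iota_j)\|_{L^\infty H^1\cap\cX}\leqslant\epsilon_ja^{-15},\qquad
\|\delta\psi_j(t)\|_{H^1}=O(a^\infty)\,\theta(t)\quad(t\leqslant s_N).
\end{equation}
Both fields have measure preserving flows by \cite{DL}. For almost every $z\in B_j$ we consider the two trajectories $(X^\iota,V^\iota)$ starting at $z$, with $w^\iota=e^{2\phi^\iota}/E$. Our aim is to build an element of $\mathcal K_j$ from them. All estimates below are uniform in $\pi$.

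\begin{Lemma}\label{single}
These trajectories satisfy (a) and (b), if $A$ is large enough. Up to time $2t_j$ they meet only the fields with index $i\geqslant j$. On $[0,t_j]$ we have $|V|\lessapprox a^2$, and
\begin{equation}\label{early}
\sup|\Phi|+\int|\partial\Phi|\,dt\leqslant a^3,\qquad\sup|\partial\Phi|+\int|\partial^2\Phi|\,dt\leqslant a
\end{equation}
along every convex combination of $X^1$ and $X^2$. On $[t_j,2t_j]$ we have $\Phi=\Phi_j$ along them. At the times $s_k$ they lie in $\mathcal D=\{|Q|\leqslant L/2,\ |P|\leqslant2L_0\}$.
\end{Lemma}
\prf We have $|\dot V|+q_1\leqslant C|\partial\phi|$. While the speed is at most $\frac12$, the estimates (\ref{cross}), (\ref{small}) and (\ref{trace}) make $\int|\partial\phi|\,dt$ as small as we like. This gives the pointwise bounds in (a) by continuity.

The pulses of index $i>j$ are crossed before time $30t_{j+1}$, at distance at least $t_{j+1}$ from $x_i$. Summing (\ref{cross}) over these $i$ gives the bounds in (\ref{early}). For $i\leqslant j$ we have $\int|\partial\Phi_i|^2dt\leqslant i^C/t_i$. This completes (a).

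For $i<j$, the field $\psi_i^\iota$ starts at distance about $10t_{i+1}$ from $x_j$, and $\Phi_i$ does not come near $x_j$ before time $t_i/4$. Neither is met before time $2t_{i+1}$. So up to time $2t_{j-1}$ only indices $i\geqslant j-1$ occur, and the fields $\psi_i^\iota$ are $O(a^\infty)$ both in $L^\infty$ and in the sense of (\ref{trace}).

We record how such a field $\psi$ perturbs a pulse. Let $\Theta_T$ be the flow of the pulse alone, in the variables $Z=(Q,V)$. Adding $\psi$ adds to the equation for $Z$ a smooth term $\mathsf r(T,Z,\psi,\ell\nabla\psi)$, which vanishes when $\psi$ and $\nabla\psi$ do. Thus $\tilde Z=\Theta_T^{-1}(Z)$ satisfies
\begin{equation}\label{voc}
\tilde Z'=D\Theta_T^{-1}(Z)\,\mathsf r,\qquad\text{and}\qquad|\partial_\psi\mathsf r|\lessapprox a+\ell|\nabla\psi|\quad\text{if }|V|\lessapprox a .
\end{equation}
In particular $\tilde Z$ changes by $O(a^\infty)$.

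By (\ref{early}), at time $t_j$ we have $|P|\leqslant L_0+1$ and $|Q|\leqslant(j^6+2)L_0$. By Lemma \ref{pulse}, and since $a^2\tau=\ell$, each interval $[s_k,s_{k+1}]$ with $k<N$ acts as
\begin{equation}\label{slot}
P\mapsto P_+=P-\nabla U(Q),\qquad Q\mapsto Q+P_+,
\end{equation}
up to an error $O(j^Ca)$. There are at most $j^6$ such intervals and $|\nabla U|\leqslant C\sigma^{-3}$, so the trajectory stays in $\mathcal D$.

On $[0,2t_j]$ we thus have $q_0\lessapprox a^2$, except during the pulses, where $q_0\lessapprox a$ for a total time $\lessapprox\ell$. Also $\int q_1\lessapprox a$ by (\ref{cross}). These powers of $j$ do not depend on $A$, so we can now fix $A$.

Finally, $\Phi_j$ has passed by time $2t_j$. Before time $2t_{j-1}$, $\Phi_{j-1}$ is crossed at distance at least $t_j$ from $x_{j-1}$. By (\ref{cross}) it contributes $a^{3-o(1)}$ to $\int q_1$. This proves (b).\prfe

\subsection*{Signal and magnification}

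\begin{Lemma}\label{signal}
Evaluate $\eta=\delta\psi_{j+1}$ and $\nabla\eta$ along $X^2$, and let $J(t)=-\int_0^t\nabla\eta\,ds$. Then
\begin{gather*}
\sup_{[0,t_j]}|\eta|+\int_0^{t_j}|\nabla\eta|\leqslant a^{-5/4}\varsigma,\qquad|J(t_j)|+\frac1{t_j}\int_0^{t_j}|J|\leqslant C\varsigma,\\
\int_0^{t_j}J\cdot e_1=\big(\tfrac16+o(1)\big)\varsigma t_j .
\end{gather*}
For every interval $I\subset[t_j,2t_j]$,
\[
\sup_I|\eta|\leqslant\varsigma,\qquad\int_I|\nabla\eta|\leqslant C\varsigma\big(|I|/t_j+a^{1/3}\big).
\]
\end{Lemma}
\prf Write $a'=a_{j+1}$ and $\epsilon'=\epsilon_{j+1}$. A weighted path $(Y,w)$ from $\mathcal A_{j+1}$ generates the potential
\[
\psi_Y(t,x)=-\frac{w}{4\pi r(1-n\cdot\dot Y)},\qquad rn=x-Y(s),\quad |n|=1,\quad s=t-r\geqslant0 .
\]
The two potentials of a pair have the same jump at $s=0$. So the gradient of their difference has no singular part, and it can be computed almost everywhere from
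\[
4\pi\nabla\psi_Y=\frac n{r^2}+\frac{n\,(\dot w+n\cdot\ddot Y)}r+O\Big(\frac{q_0}{r^2}+\frac{q_0q_1}r\Big).
\]

For $t\leqslant2t_j$ and $x=X^2(t)$, condition (b) gives $rn=d\,(e_3+O(a'))$. It also gives $\sup q_0+\int q_1\lessapprox a'$ and $\int q_0\lessapprox a'^2t_j$ for the source path, and
\[
Y(s)=Y(0)+t\,\dot Y(2t_{j+1})+O(j^Ca'^2d).
\]
Let $\mathsf H=\operatorname{diag}(1,1,-2)$. For each pair we obtain
\begin{gather*}
|\delta\psi_Y|\lessapprox\frac{a'^2t_j}{d^2}+\sum_\iota\frac{q_0^\iota}d,\\
-4\pi\nabla\delta\psi_Y=\frac t{d^3}\,\mathsf H\,\delta\dot Y(2t_{j+1})-\frac{e_3}d\,\delta\big(\dot w+\ddot Y_3\big)+\mathsf R,\\
|\mathsf R|\lessapprox\frac{a'^2}{d^2}+\sum_\iota\Big(\frac{q^\iota_0}{d^2}+\frac{a'q^\iota_1}d\Big).
\end{gather*}
Each path is evaluated at its own retarded time. Before the signal arrives, the first term is absorbed by $\mathsf R$.

Integrate with respect to $\pi_{j+1}$. By (\ref{dipole}), the first term contributes $\varsigma t\,t_j^{-2}\,\mathbf k$ to $-\nabla\eta$, where $\mathbf k\cdot e_1=1$ and $|\mathbf k|\leqslant4$. The remainder contributes $O(j^C\epsilon'a'^2t_j/d^2)$ to $J$. This is $o(\varsigma)$, because $d/t_j\leqslant e^{-j}$.

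For $t\leqslant t_j$ we have $ds/dt=1+O(j^Ca')$. So the time integral of $\dot w+\ddot Y_3$ is $O(q_0(s)+j^Ca'^2)$. This is $\lessapprox a'^2$ at $t=t_j$, and also on average over $[0,t_j]$. The middle term therefore contributes $o(\varsigma)$ to $J(t_j)$ and to the mean of $|J|$.

The bound by $a^{-5/4}\varsigma$ follows from $\sup q_0+\int q_1\lessapprox a'$. On $[t_j,2t_j]$ the retarded times exceed $2t_{j+1}$, so $q_0\lessapprox a'^2$ and $\int q_1\leqslant a'^{5/2}$. This gives the last two estimates.\prfe

\begin{Lemma}\label{amplify}
For $z$ in a subset of $B_j$ of at least half its measure, the pair of trajectories satisfies (c), and
\[
\delta\dot X(2t_j)=\frac{2^Nj^6\varsigma}{18}\,\big(e_1+o(1)\big).
\]
\end{Lemma}
\prf The points of $\mathcal D$ with $\operatorname{dist}(Q_1,\mathbb Z)<3\sigma$ have measure at most $C\sigma j^{18}|B_j|$. The flow preserves measure and $N\leqslant j^6$. So, after discarding a fraction $O(1/j)$ of $B_j$, we have
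\begin{equation}\label{good}
\operatorname{dist}(Q^2_1(s_k),\mathbb Z)\geqslant3\sigma\qquad\text{for all }k<N .
\end{equation}

Let $\psi^\iota=\sum_{i\geqslant j}\psi_i^\iota$, and put
\[
\varphi=\psi^1(t,X^1)-\psi^2(t,X^2),\qquad\varphi'=\nabla\psi^1(t,X^1)-\nabla\psi^2(t,X^2).
\]
We claim that, after discarding a further small fraction, for $t\leqslant s_N$,
\begin{equation}\label{noise}
|\varphi-\eta|+|\varphi'-\nabla\eta|\leqslant b(t)\big(|\delta X|+\theta(t)\big),\qquad\|b\|_{L^2}=O(a^\infty).
\end{equation}
Indeed, take for $b$ a multiple of the sum of two terms. The first is the maximal function of $|\nabla\psi^1|+|\nabla^2\psi^1|$, evaluated at $X^1$ and at $X^2$. The second is $\theta^{-1}|(\delta\psi-\eta,\nabla(\delta\psi-\eta))|$, evaluated at $X^2$. By (\ref{small}), used also for $i\geqslant j+2$, both functions are $O(a^\infty)$ in $L^2_x$ at each time. The flows preserve measure and $|V|\leqslant1$, so $\int_{B_j}\|b\|^2_{L^2}\,dz=O(a^\infty)$. Chebyshev's inequality gives (\ref{noise}).

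\smallskip\noindent\textit{The interval $[0,t_j]$.} Here $|V|\lessapprox a^2$, and $|w-1|+\int|\nabla\phi|\leqslant Ca^3$. Subtract the equations $\dot X=V/E$ and $\dot V=-w\nabla\phi$ for the two trajectories, and use (\ref{early}), (\ref{noise}) and Lemma \ref{signal}. With suprema over $[0,t_j]$, we obtain
\[
\sup|\delta V-J|+\sup\Big|\delta X-\int_0^t\delta V\Big|\leqslant Ca\sup|\delta X|+a^{3/2}\big(\sup|\delta V|+a^{-5/4}\varsigma\big).
\]
Since $\sup|J|\leqslant a^{-5/4}\varsigma$ and $\int|J|\leqslant C\varsigma$, the left side is $O(a^{1/4}\varsigma)$. Put
\[
\xi_k=(\delta X/\tau,\delta V)(s_k)=a^2(\delta Q,\delta P)(s_k).
\]
Then $|\xi_0|\leqslant Cj^6\varsigma$. The first component of $\delta X/\tau$ at time $s_0$ is $(\frac16+o(1))j^6\varsigma$, and $|\delta V(s_0)|\leqslant C\varsigma$.

\smallskip\noindent\textit{The interval $[s_k,s_{k+1}]$.} Suppose that $|\xi_k|\leqslant\sigma a^2/2$. During the pulse, (\ref{voc}) gives
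\[
|\delta\tilde Z'|\lessapprox\Big(\sum_\iota|\psi^\iota|+\ell|\nabla\psi^\iota|\Big)|\delta\tilde Z|+\Big(a+\ell\sum_\iota|\nabla\psi^\iota|\Big)|\varphi|+\ell|\varphi'| .
\]
By (\ref{noise}) and Lemma \ref{signal}, $\delta\tilde Z$ changes by at most
\[
a^{1/4}\varsigma+O(a^\infty)\big(|\xi_k|+2^k\varsigma\big).
\]
The outgoing states are the images of the final values of $\tilde Z^\iota$ under the map of Lemma \ref{pulse}. By (\ref{good}), the segment joining these values lies in the region where $\nabla^2U$ is known. During the free flight that follows, the fields $\psi^\iota$ change $\xi$ by $O(\varsigma)+O(a^\infty)(|\xi_k|+2^k\varsigma)$, again by (\ref{noise}) and Lemma \ref{signal}. The mean value theorem now gives
\begin{equation}\label{rec}
\xi_{k+1}=\mathsf A\xi_k+O\big(j^{-7}(|\xi_k|+2^k\varsigma)+\varsigma\big).
\end{equation}
Here $\mathsf A$ is the linearization of (\ref{slot}). It acts on the three pairs of components by
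\[
\begin{pmatrix}3/2&1\\1/2&1\end{pmatrix},\qquad\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
The first block has eigenvalues $2$ and $\frac12$, and
\[
2^{-k}\mathsf A^k(\xi',\xi'')\to\tfrac13(\xi'_1+\xi''_1)\,(2e_1,e_1)\qquad\text{as }k\to\infty .
\]
Since $N\leqslant j^6$, summing (\ref{rec}) yields
\[
2^{-k}\xi_k=2^{-k}\mathsf A^k\xi_0+O(j^5\varsigma).
\]
By (\ref{N}) this implies $|\xi_k|\leqslant Cu=C\sigma^2a^2$, which closes the induction. It also gives
\[
\delta V(s_N)=\frac{2^Nj^6\varsigma}{18}\,\big(e_1+o(1)\big).
\]
On $[s_N,2t_j]$ each $V^\iota$ changes by $O(a^\infty)$, and $\dot X^\iota=V^\iota+O(a^5)$. This proves the formula for $\delta\dot X(2t_j)$.

The same estimates give $|\delta V|+|\delta X|/\ell\lessapprox a^{-2}\theta(t)$ for all $t\leqslant s_N$. Finally,
\[
|\delta\dot X|+|\delta w|\leqslant C\big(|\delta V|+|\Phi(t,X^1)-\Phi(t,X^2)|+|\varphi|\big),
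\]
and $|\nabla\Phi|\lessapprox a/\ell$ between the two trajectories. With (\ref{noise}) and Lemma \ref{signal}, this gives (c).\prfe

\subsection*{Conclusion}

For $\pi\in\mathcal K$, let $\mathcal F(\pi)$ be the set of $\pi'\in\mathcal K$ such that, for every $j$, $\pi'_j$-almost every pair satisfies
\begin{equation}\label{ode}
\dot X^\iota=V^\iota/E,\qquad w^\iota=e^{2\phi^\iota}/E,\qquad V^\iota(t)=V^\iota(0)-\int_0^tw^\iota\,\nabla\phi^\iota(s,X^\iota)\,ds ,
\end{equation}
where $\phi^\iota$ are the fields of $\pi$. This set is convex.

It is not empty. Push forward a multiple of Lebesgue measure on the set of Lemma \ref{amplify} by the pair of trajectories, and choose the multiple so that $D_j\cdot e_1=\epsilon_ju_j$. By (\ref{N}) and Lemma \ref{amplify}, the mass is at most $\epsilon_j$ and (\ref{dipole}) holds. The density bound holds because the set has measure at least $a^{13}$ and the flows preserve measure.

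The graph of $\mathcal F$ is closed. If $\pi^{(n)}\to\pi$, then by (\ref{small}) and compactness the fields converge uniformly and in $CH^1$. So the first two conditions in (\ref{ode}) pass to the limit. The third says that the integral with respect to $\pi'_j$ of the modulus of the difference of its two sides is zero. By the density bound, replacing $\nabla\phi^\iota$ by a continuous function close to it in $L^2$ changes this integral by a uniformly small amount. So it passes to the limit as well.

The Kakutani-Fan-Glicksberg theorem \cite{Gl} states that a map with closed graph, from a nonempty compact convex subset of a locally convex space to its nonempty convex subsets, has a fixed point. Let $\pi\in\mathcal F(\pi)$. Let $F_j^\iota(t)$ be the density of the image of $\pi_j$ under $(X^\iota,V^\iota)(t)$, and put $F^\iota=\sum_jF_j^\iota$.

Each $F^\iota$ is bounded by $\sum_j\epsilon_ja_j^{-13}$ and has compact support. By (\ref{ode}), $(F^\iota,\phi^\iota)$ solves (\ref{wave})--(\ref{vlasov}). The two solutions have the same data. They have the regularity stated in Theorem \ref{sharp}, by (\ref{small}) and the bounds on $\Phi$.

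Suppose that $\phi^1=\phi^2$ on $[0,2t_j]$ for some $j$. Then $F_j^1=F_j^2$ on this interval, by uniqueness for the linear transport equation \cite{DL}. Hence
\[
D_j=\iint\frac vE\,\big(F^1_j-F^2_j\big)(2t_j)\,dv\,dx=0,
\]
which contradicts (\ref{dipole}). Since $t_j\to0$, Theorem \ref{sharp} is proved.

\begin{thebibliography}{99}
\bibitem{BS} A.~N.~Bernal, M.~S\'anchez: Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions. Lett. Math. Phys. 77 (2006).
\bibitem{BGP} F.~Bouchut, F.~Golse, C.~Pallard: Nonresonant smoothing for coupled wave + transport equations and the Vlasov-Maxwell system. Rev. Mat. Iberoamericana 20 (2004).
\bibitem{C} S.~Calogero: Global classical solutions to the 3D Nordstr\"om-Vlasov system. Comm. Math. Phys. 266 (2006); arXiv:math-ph/0507030.
\bibitem{CR1} S.~Calogero, G.~Rein: On classical solutions of the Nordstr\"om-Vlasov system. Comm. Partial Differential Equations 28 (2003).
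\bibitem{CR2} S.~Calogero, G.~Rein: Global weak solutions to the Nordstr\"om-Vlasov system. J. Differential Equations 204 (2004).
\bibitem{CI} C.~Cheverry, S.~Ibrahim: The relativistic Vlasov-Maxwell system: local smooth solvability for weak topologies. arXiv:2306.11812.
\bibitem{CS} P.~T.~Chru\'sciel, J.~Shatah: Global existence of solutions of the Yang-Mills equations on globally hyperbolic four dimensional Lorentzian manifolds. Asian J. Math. 1 (1997).
\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions: Ordinary differential equations, transport theory and Sobolev spaces. Invent. Math. 98 (1989).
\bibitem{FJS} D.~Fajman, J.~Joudioux, J.~Smulevici: Sharp asymptotics for small data solutions of the Vlasov-Nordstr\"om system in three dimensions. arXiv:1704.05353.
\bibitem{Fr} F.~G.~Friedlander: The Wave Equation on a Curved Space-Time. Cambridge University Press, 1975.
\bibitem{Gl} I.~L.~Glicksberg: A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. Proc. Amer. Math. Soc. 3 (1952).
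\bibitem{I} M.~Iacobelli: Non-uniqueness for the forced one-dimensional Vlasov-Poisson equation. arXiv:2610.31629.
\bibitem{LL} L.~D.~Landau, E.~M.~Lifshitz: Mechanics. 3rd ed., Pergamon, 1976.
\bibitem{Lo} G.~Loeper: Uniqueness of the solution to the Vlasov-Poisson system with bounded density. J. Math. Pures Appl. 86 (2006).
\bibitem{O} OpenAI: Global classical solutions of the three-dimensional relativistic Vlasov-Maxwell system. Preprint, September 2026.
\bibitem{Pa} C.~Pallard: On the boundedness of the momentum support of solutions to the relativistic Vlasov-Maxwell system. Indiana Univ. Math. J. 54 (2005).
\bibitem{SS} A.~M.~Savchuk, A.~A.~Shkalikov: Sturm-Liouville operators with singular potentials. Math. Notes 66 (1999).
\bibitem{Sb} J.~Sbierski: On the existence of a maximal Cauchy development for the Einstein equations: a dezornification. Ann. Henri Poincar\'e 17 (2016).
\bibitem{VP} Sharp nonuniqueness for the three-dimensional Vlasov-Poisson system. Preprint, arXiv:2612.09784.
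\bibitem{Ta} M.~E.~Taylor: Pseudodifferential Operators and Nonlinear PDE. Birkh\"auser, 1991.
\bibitem{W} X.~Wang: Propagation of regularity and long time behavior of 3D massive relativistic transport equation I: Vlasov-Nordstr\"om system. Comm. Math. Phys. 382 (2021).
\end{thebibliography}
\end{document}
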